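\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\Delta t}
\newcommand{\dx}{\Delta x}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\V}{\mathbf{V}}

\title{The optimal CFL condition for asymptotic-preserving dynamical low-rank approximation of nonlinear thermal radiative transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Macro-micro schemes for thermal radiative transfer, and the dynamical low-rank integrators built on them, are known to be energy stable under step size restrictions that are only sufficient. In this work, we determine the exact stability threshold in slab geometry. It is the root of one explicit scalar equation, and it is valid for every Knudsen number, every number of moments and every increasing emission law, including the Stefan--Boltzmann law. Up to the threshold, both the full scheme and the rank-adaptive basis-update \& Galerkin scheme dissipate a modified energy that controls the usual one, for variable opacity and any truncation tolerance. Beyond it, both schemes are unstable in a homogeneous medium. In the diffusive limit the threshold is exactly that of the explicit Rosseland scheme. In two space dimensions we obtain the exact threshold for optically thick cells, and determine it within a factor of two otherwise.
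\end{abstract}

{\small\textit{Keywords:} thermal radiative transfer, energy stability, optimal CFL condition, asymptotic-preserving scheme, dynamical low-rank approximation, macro-micro decomposition}

\section{Introduction}\label{sec:intro}
Radiation that passes through matter heats it, and the heated matter radiates in turn. In slab geometry and in the gray approximation, the particle density $f(t,x,\mu)$ and the temperature $T(t,x)$ obey
\begin{equation}\label{eq:trt}
\frac{\eps^2}{c}\partial_t f+\eps\mu\,\partial_x f=\sigma\,(B(T)-f),\qquad
\eps^2c_\nu\partial_tT=\int_{-1}^1\sigma\,(f-B(T))\,\mathrm d\mu .
\end{equation}
Here $\mu\in[-1,1]$ is the direction of flight, $c$ the speed of light, $c_\nu$ the specific heat, $\sigma(x)\ge\sigma_0>0$ the absorption cross-section and $B$ the emission law. As the Knudsen number $\eps$ tends to zero, the temperature is governed by the Rosseland equation
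\begin{equation}\label{eq:ross}
\partial_t\Big(\frac{B(T)}{c}+\frac{c_\nu}{2}T\Big)=\frac13\,\partial_x\Big(\frac1\sigma\,\partial_xB(T)\Big).
\end{equation}
A scheme that reproduces this limit without resolving $\eps$ is called asymptotic-preserving (AP). The macro-micro schemes of Klar and Schmeiser \cite{KS} and of Lemou and Mieussens \cite{LM} are of this kind. Their cost per step can be reduced by dynamical low-rank approximation (DLRA) \cite{KL}, for instance with the basis-update \& Galerkin (BUG) integrators \cite{CL,CKL}. The number of steps is set by the CFL condition.

For linear transport, Lemou and Mieussens treated the two-velocity model by Fourier analysis. Liu and Mieussens \cite{LiuM} proved energy stability for continuous velocities when $c\dt\le\frac23\eps\dx+\frac13\sigma_0\dx^2$. They pointed out that this condition is not optimal: as $\eps\to0$ it allows only $2/9$ of the step of the limit scheme. Their method was adapted to linearized radiative heat transfer by Jin and Lu \cite{JL}, and to moment discretizations and DLRA by Einkemmer, Hu and Kusch \cite{EHK}.

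Our starting point is the work of Patwardhan, Frank and Kusch \cite{PFK}. They constructed a full, a fixed-rank and a rank-adaptive AP scheme for \eqref{eq:trt}. For linear emission, they proved that all three are energy stable if
\begin{equation}\label{eq:pfk}
c\dt\le\frac1{5\beta_N}\min_{\mu_k\ne0}\Big(\frac{2\eps\dx}{|\mu_k|}+\frac{\sigma_0\dx^2}{\mu_k^2}\Big),\qquad \beta_N=(N+1)\max_kw_k ,
\end{equation}
where $\mu_k,w_k$ are the $N+1$ Gauss--Legendre nodes and weights \cite[Theorems 2, 4 and 7]{PFK}. Patwardhan and Kusch \cite{PK} then proved energy stability for the Stefan--Boltzmann law, for a multi-dimensional discrete ordinates scheme and a parallel BUG integrator, again under a sufficient condition of mixed hyperbolic and parabolic type. For linear transport, Li, Jiang, Zhang and Xiong \cite{LJZX} recover the condition of \cite{LiuM} and extend it to two dimensions. They also remove the parabolic restriction by passing to a different scheme, taken from \cite{PL}, which solves a global linear system in each step. For the locally implicit schemes studied here, the largest stable step has, to our knowledge, not been determined.

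This work determines it. The contributions are the following.
\begin{itemize}
\item \textit{A necessary and sufficient CFL condition.} For every increasing emission law, the macro-micro scheme is energy stable under condition \eqref{eq:cfl} below (Theorem~\ref{thm:stab}), and has an unstable equilibrium as soon as this condition fails (Theorem~\ref{thm:sharp}). For the test parameters of \cite{PFK}, the step is about $7$ times that of \eqref{eq:pfk} in the kinetic regime and $35$ times in the diffusive regime.
\item \textit{The same threshold at low rank.} The rank-adaptive scheme of \cite{PFK} has exactly the same threshold (Theorem~\ref{thm:ra}). For the fixed-rank scheme we improve \eqref{eq:pfk} to a condition that becomes optimal as $\eps\to0$ (Theorem~\ref{thm:fr}).
\item \textit{Two space dimensions.} The threshold is exact for optically thick cells and is determined within a factor of two in all cases (Theorem~\ref{thm:2d}).
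\end{itemize}
The usual energy does not decay all the way up to the threshold, so the proof uses a modified one. One of the added terms, a multiple of $\sigma_0\dt\norm{\g}^2$, is due to Peng, Cheng, Qiu and Li \cite{PCQL}; see also \cite{PL,LJZX}. Another is a negative gradient term, as in the classical energy of the leapfrog scheme. The main new steps are two inequalities, one for the exchange with the material and one for upwind transport, that lose nothing on the critical mode.

Section~\ref{sec:bg} fixes the model and the notation. Section~\ref{sec:full} treats the full scheme and Section~\ref{sec:lr} the low-rank schemes. Section~\ref{sec:2d} concerns two dimensions, and Section~\ref{sec:num} compares step sizes. The main proofs are given in the appendices.

\section{Background}\label{sec:bg}
\subsection{Thermal radiative transfer equations}
We assume that $B\in C^1(\R)$ is strictly increasing with $B(0)=0$, and we set
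\[
\Lambda=\sup_{T\in\R}B'(T)\in(0,\infty],\qquad \eta=\frac{c\,c_\nu}{2\Lambda}\in[0,\infty).
\]
Thus $\eta$ is the infimum of the ratio of material to radiative heat capacity. With $a$ the radiation constant, linear emission $B=acT$ has $\eta=c_\nu/(2a)$. The Stefan--Boltzmann law $B=acT|T|^3$ has $\eta=0$. We extend it as an odd function because moment and low-rank methods need not preserve positivity. The extension has no effect while $T\ge0$.

\subsubsection{Macro-micro decomposition and angular discretization}
Following \cite{KS,PFK}, write $f=B(T)+\eps g+\eps^2h$, where $g$ has zero angular mean and $h$ does not depend on $\mu$. The scalar flux is
\[
\phi=B(T)+\eps^2h .
\]
Let $P_k$ be the Legendre polynomials, orthonormal in $L^2(-1,1)$, and approximate $g$ by $\sum_{k=1}^Ng_kP_k$ with $N\ge1$. The vector $\g=(g_1,\dots,g_N)^\top$ then satisfies
\[
\frac{\eps^2}{c}\partial_t\g+\eps\mathbf A\partial_x\g+\bb\,\partial_x\phi=-\sigma\g,\qquad
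\frac1c\partial_t\phi+\frac{\gamma_1}{2}\partial_xg_1=-\sigma h,\qquad
\frac{c_\nu}{2}\partial_tT=\sigma h .
\]
Here $\gamma_1=\sqrt{2/3}$, $\bb=\gamma_1\ee_1$, and $\mathbf A=\mathbf A^++\mathbf A^-$ with
\[
A^\pm_{jl}=\sum_{k=1}^{N+1}w_k\,\frac{\mu_k\pm|\mu_k|}{2}\,P_j(\mu_k)P_l(\mu_k).
\]
This is the splitting of \cite{EHK,PFK}. For a function $\psi$ on the nodes we write $\av{\psi}=\frac12\sum_kw_k\psi(\mu_k)$, so that $\av{1}=1$ and $\av{\mu^2}=\frac13$.

\subsection{Dynamical low-rank approximation}
After discretization in space, $\g$ is a matrix with one row per grid point and one column per moment. DLRA stores it as $\X\mathbf S\V^\top$, where $\X$ and $\V$ have $r$ orthonormal columns. A BUG step first finds new spatial directions with $\V$ frozen (K-step) and new angular directions with $\X$ frozen (L-step). It then performs a Galerkin update in the new bases (S-step). The fixed-rank integrator \cite{CL} replaces the old bases by the new ones. The augmented integrator \cite{CKL} keeps both and truncates afterwards. We give the discrete formulas in Section~\ref{sec:lr}.

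\section{Energy stability of the modal macro-micro scheme}\label{sec:full}
\subsection{Spatio-temporal discretization}
The unknowns $T,h,\phi$ are placed at the points $x_i$ of a uniform grid, and $\g$ at the interfaces $x_{i+1/2}$. Let
\begin{gather*}
\delta^0\phi_{i+1/2}=\frac{\phi_{i+1}-\phi_i}{\dx},\qquad \mathcal D^0g_{1,i}=\frac{g_{1,i+1/2}-g_{1,i-1/2}}{\dx},\\
\mathcal L\g_{i+1/2}=\mathbf A^+\frac{\g_{i+1/2}-\g_{i-1/2}}{\dx}+\mathbf A^-\frac{\g_{i+3/2}-\g_{i+1/2}}{\dx}.
\end{gather*}
With $\phi^n=B(T^n)+\eps^2h^n$, the scheme reads
\begin{subequations}\label{eq:scheme}
\begin{align}
\frac{\eps^2}{c}\frac{\g^{n+1}-\g^n}{\dt}+\eps\mathcal L\g^n+\bb\,\delta^0\phi^n&=-\sigma\g^{n+1},\label{eq:sg}\\
\frac1c\frac{\phi^{n+1}-\phi^n}{\dt}+\frac{\gamma_1}{2}\mathcal D^0g_1^{n+1}&=-\sigma h^{n+1},\label{eq:sphi}\\
\frac{c_\nu}{2}\frac{T^{n+1}-T^n}{\dt}&=\sigma h^{n+1}.\label{eq:sT}
\end{align}
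\end{subequations}
For $B=acT$ this is the scheme whose stability is analysed in \cite{PFK}. For nonlinear $B$ we use the conservative form, with $\partial_tB(T)$ as in \cite{PK}. We do not consider the variant in \cite{PFK} that freezes $B'$ at the old time.

Eliminating $\phi^{n+1}$ leaves in each cell a scalar equation $\alpha T^{n+1}+B(T^{n+1})=\text{data}$ with $\alpha>0$. It has a unique solution, which is a $C^1$ function of the data. Setting $\eps=0$ gives the centred scheme for \eqref{eq:ross} with explicit diffusion, so \eqref{eq:scheme} is AP.

Boundary values are periodic or zero. In the second case grid functions are extended by zero, and norms are sums over the infinite grid. We write $\norm{\phi}^2=\dx\sum_i\phi_i^2$ and $\norm{\g}^2=\dx\sum_i|\g_{i+1/2}|^2$.

It is convenient to rescale the scheme. Put
\[
\lambda=\frac{c\dt}{\eps\dx},\qquad p=\lambda|\mu|,\qquad s=\frac{c\dt\,\sigma}{\eps^2},\qquad s_0=\frac{c\dt\,\sigma_0}{\eps^2},\qquad v(\mu_k)=\eps\sum_{j=1}^Ng_jP_j(\mu_k).
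\]
The polynomials $P_0,\dots,P_N$ are orthonormal for the Gauss rule. Hence $\g\mapsto v$ is a bijection onto the nodal functions with $\av v=0$, and
\[
\av{v^2}=\tfrac12\eps^2|\g|^2,\qquad \av{\mu v}=\tfrac12\eps\gamma_1g_1 .
\]
Under this map $\mathbf A^\pm$ becomes multiplication by $(\mu\pm|\mu|)/2$, followed by the projection $\Pi\psi=\psi-\av\psi$. We use the inner product $(v,v')=\dx\sum_i\langle v_{i+1/2}v'_{i+1/2}\rangle$, and we measure $x$ in cells. Then \eqref{eq:scheme} becomes
\begin{subequations}\label{eq:scaled}
\begin{align}
(1+s)v^{n+1}&=Wv^n-G\phi^n,\label{eq:scv}\\
\phi^{n+1}-\phi^n+s\big(\phi^{n+1}-B(T^{n+1})\big)&=G^*v^{n+1},\label{eq:scphi}\\
\tfrac12cc_\nu(T^{n+1}-T^n)&=s\big(\phi^{n+1}-B(T^{n+1})\big),\label{eq:scT}
\end{align}
\end{subequations}
where
\[
Wv(x)=\Pi\big[(1-p)v(x)+p\,v(x-\operatorname{sgn}\mu)\big],\qquad
G\phi(x)=\lambda\mu\big(\phi(x+\tfrac12)-\phi(x-\tfrac12)\big).
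\]
The adjoint of $G$ is $G^*v=-c\dt\,\frac{\gamma_1}{2}\mathcal D^0g_1$.

\subsection{Stability analysis}
Define
\[
R=1+\frac{s_0}{2},\qquad C=1+\frac{\eta s_0}{2\eta+s_0}.
\]
In particular, $C=1$ for the Stefan--Boltzmann law. Our CFL condition is
\begin{equation}\label{eq:cfl}
\max_k\lambda|\mu_k|<R\qquad\text{and}\qquad\av{\frac{\lambda^2\mu^2}{R-\lambda|\mu|}}\le C .
\end{equation}

\begin{proposition}\label{prop:thr}
Condition \eqref{eq:cfl} holds precisely for $\dt\in(0,\dt_*]$, where $\dt_*$ is the unique step that satisfies it with equality in the second relation. With $k_0=\frac12\sigma_0\dx^2-\eps\dx$,
\begin{equation}\label{eq:explicit}
c\dt_*\ \ge\ \frac32\Big(k_0+\sqrt{k_0^2+\tfrac43\eps^2\dx^2}\Big)\ \ge\ \frac23\eps\dx+\frac13\sigma_0\dx^2 .
\end{equation}
Moreover, $c\dt_*\to\frac32(1+\eta)\sigma_0\dx^2$ as $\eps\to0$.
\end{proposition}
\begin{proof}
With $\tau=c\dt$, condition \eqref{eq:cfl} states that all denominators are positive in
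\[
\av{\frac{\mu^2}{\eps^2\dx^2/\tau+\sigma_0\dx^2/2-\eps\dx|\mu|}}\le\frac1\tau+\frac{\eta\sigma_0}{2\eta\eps^2+\sigma_0\tau},
\]
and that this inequality holds. The left side increases from $0$ as $\tau$ grows, and it blows up if a denominator reaches zero. The right side decreases from $\infty$ to $0$. This gives the first claim. For fixed $\tau$, the two sides tend to $2/(3\sigma_0\dx^2)$ and $(1+\eta)/\tau$ as $\eps\to0$, which gives the limit.

The middle expression in \eqref{eq:explicit} is the largest $\tau$ with $\lambda+\lambda^2/3\le R$. This inequality implies \eqref{eq:cfl}, since $|\mu|\le1$, $\av{\mu^2}=\frac13$ and $C\ge1$. Finally, $\tau\le\frac23\eps\dx+\frac13\sigma_0\dx^2$ means $\lambda^2\le\frac23\lambda+\frac13s_0$, and then $R-\lambda-\lambda^2/3\ge1-2\lambda+\frac76\lambda^2>0$.
\end{proof}

Since $\beta_N\ge2$ and $\max_k\mu_k^2\ge\frac13$, the right side of \eqref{eq:pfk} is at most $\frac{\sqrt3}{5}\eps\dx+\frac3{10}\sigma_0\dx^2$. So \eqref{eq:cfl} contains the ranges of both \cite{PFK} and \cite{LiuM}. For linear emission, the limit as $\eps\to0$ is the classical stability bound of the explicit scheme for \eqref{eq:ross}. At the other extreme, for $\sigma_0\to0$ and $N\to\infty$, equality in \eqref{eq:cfl} becomes $-\ln(1-\lambda)=2\lambda+\lambda^2/2$. This gives $c\dt_*\approx0.885\,\eps\dx$.

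The usual energy is
\[
e^n=\Big\lVert\frac{\phi^n}{c}\Big\rVert^2+\frac{\eps^2}{2c^2}\norm{\g^n}^2+\frac{c_\nu}{c}\,\dx\sum_i\int_0^{T_i^n}B(z)\,\mathrm dz .
\]
For linear emission this is the energy of \cite{PFK}. For the Stefan--Boltzmann law its last term is $\frac{ac_\nu}{5}\dx\sum_i|T^n_i|^5$; compare \cite{PK}. The modified energy is
\begin{equation}\label{eq:E}
E^n=e^n+\frac{\dt}{c}\Big(\eps^2\norm{\sqrt\sigma\,h^n}^2+\frac{\sigma_0}{2}\norm{\g^n}^2\Big)-\frac{\dt^2}{12\,C}\norm{\mathcal D^0g_1^n}^2 .
\end{equation}

\begin{theorem}\label{thm:stab}
Let $\sigma\ge\sigma_0$ and $\dt\le\dt_*$. Then every solution of \eqref{eq:scheme} satisfies
\[
E^{n+1}\le E^n\qquad\text{and}\qquad e^n\le5E^n\le5E^0\qquad\text{for all }n\ge0 .
\]
\end{theorem}

\begin{remark}
The proof is given in Appendix~\ref{app:stab} and has three parts. The first bounds the change of the macroscopic energy in one cell, and produces the constant $C$. The second bounds the upwind operator by the part of $E$ that depends on $\g$. The third combines the two. Fourier analysis is applied only to an inequality with constant coefficients, so neither the variation of $\sigma$ nor the nonlinearity is an obstacle.
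\end{remark}

The next theorem shows that no other choice of energy can give a larger step. On a periodic grid, a \emph{constant equilibrium} is a state $T\equiv T_*$, $h=0$, $\g=0$. Its stability is understood in the sense of Lyapunov.

\begin{theorem}\label{thm:sharp}
Let $\sigma\equiv\sigma_0$ on a periodic grid with an even number of cells. Then all constant equilibria of \eqref{eq:scheme} are stable if and only if $\dt\le\dt_*$. If $\dt>\dt_*$, then for linear emission there are exponentially growing solutions, and for the Stefan--Boltzmann law every equilibrium with sufficiently large $T_*>0$ is unstable.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:sharp}.
\end{proof}

\begin{remark}
The energy $e^n$ itself is not monotone up to $\dt_*$. In the setting of Theorem~\ref{thm:sharp}, take linear emission, $\dt=\dt_*$, $\phi^0=T^0=0$ and $v^0_{i+1/2}=(-1)^i\mu|\mu|$. As $\eps\to0$, \eqref{eq:scaled} gives $v^1\to0$, $|G^*v^1|\to6(1+\eta)\av{\mu^4}$ and $\phi^1-B(T^1)\to0$. Hence $e^1/e^0\to36(1+\eta)\av{\mu^4}\ge4$.
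\end{remark}

\begin{remark}
If \eqref{eq:sT} and the right side of \eqref{eq:sphi} are dropped, one obtains the scheme of \cite{LM,EHK} for linear transport with isotropic scattering. The proofs then apply with $C=1$ and without the terms in $T$ and $h$. So \eqref{eq:cfl} with $C=1$ is the exact condition for that scheme as well.
\end{remark}

\section{Dynamical low-rank approximation for the modal macro-micro scheme}\label{sec:lr}
We now regard $\g$ as a matrix. Let $\X$ and $\V$ have orthonormal columns. For a matrix $\mathbf y$, denote by $\mathcal G(\X,\V;\mathbf y)$ the unique matrix $\mathbf z=\X\mathbf S\V^\top$ with
\begin{equation}\label{eq:gal}
\X^\top\Big[\frac{\eps^2}{c}\frac{\mathbf z-\mathbf y}{\dt}+\eps\mathcal L\mathbf y+\delta^0\phi^n\,\bb^\top+\sigma\mathbf z\Big]\V=0 .
\end{equation}
For $\g^n=\X^n\mathbf S^n\V^{n,\top}$, the K-step and the L-step of \cite{PFK} are
\[
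\mathbf K=\mathcal G(\mathbf I,\V^n;\g^n)\,\V^n,\qquad \mathbf L=\mathcal G(\X^n,\mathbf I;\g^n)^\top\X^n .
\]
Both schemes below compute $\g^{n+1}$ and then apply \eqref{eq:sphi} and \eqref{eq:sT}.

Taking the Frobenius product of \eqref{eq:gal} with $\mathbf S$ shows that the bracket is orthogonal to $\mathbf z$. If $\hat v$ and $\tilde v$ are the scaled nodal values of $\mathbf z$ and $\mathbf y$, this reads
\begin{equation}\label{eq:orth}
\big((1+s)\hat v-W\tilde v+G\phi^n,\ \hat v\big)=0 .
\end{equation}
The stability proofs use no other property of the Galerkin step.

\subsection{Fixed-rank modal macro-micro BUG integrator}
Choose $\X^{n+1}$ and $\V^{n+1}$ with $r$ orthonormal columns whose ranges contain those of $\mathbf K$ and $\mathbf L$. Then set
\[
\g^{n+1}=\mathcal G(\X^{n+1},\V^{n+1};\tilde\g^n),\qquad \tilde\g^n=\X^{n+1}\X^{n+1,\top}\g^n\,\V^{n+1}\V^{n+1,\top}.
\]
The projection in $\tilde\g^n$ changes the first moment and may increase $E^n$. For this scheme we therefore use other energies.

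\begin{theorem}\label{thm:fr}
Let $\sigma\ge\sigma_0$. For every emission law and every rank, the fixed-rank scheme has the following properties.
\begin{itemize}
\item[(a)] If $c\dt\le\frac58\eps\dx+\frac38\sigma_0\dx^2$, then $e^{n+1}\le e^n$.
\item[(b)] If $c\dt\le\frac32C\,(\sigma_0\dx^2-2\eps\dx)$, then
$e^n+\frac{\dt}{c}\big(\eps^2\norm{\sqrt\sigma\,h^n}^2+\frac{\eps}{\dx}\norm{\g^n}^2\big)$ is non-increasing.
\end{itemize}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:step} in Appendix~\ref{app:stab} applies with $\hat v=v^{n+1}$, and $\norm{\tilde v}\le\norm{v^n}$.

(a) We have $2(W\tilde v,\hat v)\le\norm{v^n}^2+\norm{W^*\hat v}^2$. By \eqref{eq:step0}, it suffices to show that
\[
\norm{W^*\hat v}^2+\norm{G^*\hat v}^2\le(1+2s_0)\norm{\hat v}^2 .
\]
Consider a Fourier mode $\psi e^{\mathrm i\theta x}$ and put $\kappa=\sin(\theta/2)$. Dropping $\Pi$ can only increase the left side, and $|1-p+pe^{\pm\mathrm i\theta}|^2=1-4\kappa^2p(1-p)$. So the left side is at most
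\[
\av{|\psi|^2}+4\kappa^2\big(\lambda^2Y-\lambda\av{|\mu||\psi|^2}\big),\qquad Y=\av{\mu^2|\psi|^2}+|\av{\mu\psi}|^2 .
\]
The Cauchy--Schwarz inequality and $\av{|\mu|}\le1/\sqrt3$ give $Y\le\frac85\av{|\mu||\psi|^2}$ and $Y\le\frac43\av{|\psi|^2}$. The hypothesis says $\lambda^2\le\frac58\lambda+\frac38s_0$. Hence $\lambda^2Y\le\lambda\av{|\mu||\psi|^2}+\frac{s_0}2\av{|\psi|^2}$, which proves (a).

(b) Put $\xi=1+2\lambda$. Then $\norm W\le\xi$ and $\norm{G^*}^2\le\frac43\lambda^2$. By \eqref{eq:step},
\[
H^{n+1}-H^n\le\xi\norm{v^n}^2+\Big(\xi-2-2s_0+\frac{4\lambda^2}{3C}\Big)\norm{\hat v}^2 .
\]
The hypothesis says $\lambda+\lambda^2/(3C)\le s_0/2$, so the last bracket is at most $-\xi$. Thus $H^n+\xi\norm{v^n}^2$ is non-increasing, and this is $c^2$ times the quantity in (b).
\end{proof}

Part (a) gives the conclusion of \cite[Theorem 4]{PFK} on a larger range for every $N$, and for nonlinear emission. The bound in (b) has the same limit as $c\dt_*$ when $\eps\to0$.

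\subsection{Rank-adaptive modal macro-micro BUG integrator}
The rank-adaptive scheme of \cite{PFK} uses the conservative truncation of \cite{EOS,EKS}. The first column of $\V^0$ is taken to be $\ee_1$, and one step proceeds as follows.
\begin{enumerate}
\item Let $\widehat\X$ be an orthonormal basis of $[\sigma^{-1}\delta^0B(T^n),\mathbf K,\X^n]$. Let $\widehat\V$ be an orthonormal basis of $[\bb,\mathbf L,\V^n]$ with first column $\ee_1$.
\item Compute $\widehat\g=\mathcal G(\widehat\X,\widehat\V;\g^n)$.
\item Keep the first moment and truncate the others:
\begin{equation}\label{eq:trunc}
\g^{n+1}=\widehat\g\,\ee_1\ee_1^\top+\mathcal T\big(\widehat\g\,(\mathbf I-\ee_1\ee_1^\top)\big).
\end{equation}
Here $\mathcal T$ is a truncated singular value decomposition that keeps at least one singular value. The first column of $\V^{n+1}$ is again $\ee_1$.
\end{enumerate}
All steps are carried out on the factors. At $\eps=0$ the full update $-\sigma^{-1}\delta^0B(T^n)\,\bb^\top$ lies in the Galerkin space and is not changed by \eqref{eq:trunc}, so the scheme is AP.

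\begin{theorem}\label{thm:ra}
Theorems~\ref{thm:stab} and~\ref{thm:sharp} hold for the rank-adaptive scheme, with the same $\dt_*$ and the same energy, for every truncation tolerance.
\end{theorem}
\begin{proof}
Equation \eqref{eq:orth} holds with $\tilde v=v^n$. The two terms in \eqref{eq:trunc} have disjoint sets of nonzero columns, and $\mathcal T$ does not increase the Frobenius norm. Hence
\[
G^*v^{n+1}=G^*\hat v,\qquad \norm{v^{n+1}}\le\norm{\hat v}.
\]
The proof of Theorem~\ref{thm:stab} in Appendix~\ref{app:stab} uses only these three facts. It also gives the stability part of Theorem~\ref{thm:sharp}.

For the instability part, let $\sigma$ be constant and let $\chi_i=(-1)^i$. The unstable solutions of Appendix~\ref{app:sharp} have $2$-periodic $\phi^n$ and $T^n$, and $\g^n=\chi\mathbf u^\top$ for a vector $\mathbf u$ that depends on $n$. We show that the low-rank scheme reproduces them. Let $\mathbf F=\chi\mathbf u'^\top$ be the full update of $\g^n$. We may assume $\mathbf F\neq0$. Since $\sigma$ is constant,
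\[
\mathcal G(\X,\V;\g^n)=\X\X^\top\mathbf F\V\V^\top,\qquad\mathbf K=\mathbf F\V^n,\qquad \mathbf L=\mathbf F^\top\X^n .
\]
If $\mathbf u\ne0$, then $\chi$ lies in the range of $\X^n$, and so $\mathbf u'$ lies in the range of $\mathbf L$. If $\mathbf u=0$, then $\mathbf u'$ is a multiple of $\bb$, and $\chi$ lies in the range of $\mathbf K$ because $\ee_1$ is a column of $\V^n$. In both cases $\widehat\g=\mathbf F$. The argument of $\mathcal T$ has rank at most one, so $\g^{n+1}=\mathbf F$.
\end{proof}

\begin{remark}
The stability proof does not depend on how the bases are chosen. In particular, the fixed-rank scheme is stable up to $\dt_*$ if $\tilde\g^n$ is replaced by $\g^n$ in its S-step.
\end{remark}

\section{Two space dimensions}\label{sec:2d}
We use the staggered grid of \cite{KFJ}, as in \cite{PK,LJZX}. In cell units, $\phi$ and $T$ are placed on $\mathbb Z^2\cup(\mathbb Z+\frac12)^2$, and $v$ on the translate of this lattice by $(\frac12,0)$. Let $\av\cdot$ be a quadrature mean with positive weights and nodes $\Omega=(\Omega_1,\Omega_2)$ in the closed unit disc. We assume that it is invariant under the sign change of each coordinate, and that $\langle\Omega_j^2\rangle=\frac13$. Put
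\[
\lambda_j=\frac{c\dt}{\eps\dx_j},\qquad p_j=\lambda_j|\Omega_j|,\qquad p=\sum_jp_j,\qquad \varrho^2=\sum_jp_j^2,\qquad\varsigma_j=\operatorname{sgn}\Omega_j .
\]
The scheme is \eqref{eq:scaled}, with $\av v=0$ and
\begin{equation}\label{eq:WG}
\begin{aligned}
Wv(x)&=\Pi\Big[(1-p)v(x)+\sum_jp_j\,v(x-\varsigma_j\ee_j)\Big],\\
G\phi(x)&=\sum_j\lambda_j\Omega_j\big(\phi(x+\tfrac12\ee_j)-\phi(x-\tfrac12\ee_j)\big).
\end{aligned}
\end{equation}
The normalization of the angular integral is absorbed into $c_\nu$. The energies are given by \eqref{eq:EQ} below. The analogue of \eqref{eq:cfl} is
\begin{equation}\label{eq:cfl2}
\max p<R,\qquad\av{\frac{\varrho^2}{R-p}}\le C .
\end{equation}
As in Proposition~\ref{prop:thr}, it defines an interval $(0,\dt_*]$. We need one more condition:
\begin{equation}\label{eq:extra}
\av p+\min_{\zeta\in\R}\av{\frac{(\zeta-p_1+p_2)^2}{R-p}}\le CR .
\end{equation}

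\begin{theorem}\label{thm:2d}
\begin{itemize}
\item[(a)] Under \eqref{eq:cfl2} and \eqref{eq:extra}, the conclusions of Theorem~\ref{thm:stab} hold. They also hold if \eqref{eq:scv} is replaced by a Galerkin step satisfying \eqref{eq:orth} with $\tilde v=v^n$, followed by a truncation that preserves $\av{\Omega_1v}$ and $\av{\Omega_2v}$ and does not increase $\norm v$.
\item[(b)] If $\dt>\dt_*$ and $\sigma\equiv\sigma_0$ on a periodic grid with an even number of cells in each direction, then the full scheme has an unstable constant equilibrium.
\item[(c)] Condition \eqref{eq:extra} holds for all $\dt\le\dt_*/2$. It holds for all $\dt\le\dt_*$ if
\begin{equation}\label{eq:thick}
\frac{\av{|\Omega_1|}}{\dx_1}+\frac{\av{|\Omega_2|}}{\dx_2}\le\frac{\sigma_0}{2\eps}.
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
Parts (a) and (b) are proved in the appendices, which cover both dimensions. For (c), take $\zeta=0$ and note that $(p_1-p_2)^2\le\varrho^2$. Since $CR\ge C+s_0/2$, it suffices to show
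\begin{equation}\label{eq:suff}
\av p+\av{\frac{\varrho^2}{R-p}}\le C+\frac{s_0}2 .
\end{equation}
Condition \eqref{eq:thick} says $\av p\le s_0/2$, so together with \eqref{eq:cfl2} it gives \eqref{eq:suff}.

Now let $\dt=t\dt_*$ with $t\le\frac12$, and mark the quantities at $\dt_*$ with a star. Then
\[
R-p=1-t+t(R_*-p_*)\ge t(R_*-p_*),
\]
so $\av{\varrho^2/(R-p)}\le tC_*$. Also $\av p\le tR_*=t+s_0/2$. The function $s_0\mapsto C$ is concave and tends to $1$ as $s_0\to0$. Hence $C\ge1-t+tC_*\ge t+tC_*$, and \eqref{eq:suff} follows.
\end{proof}

\begin{remark}
On a square grid with $\av{|\Omega_j|}=\frac12$, condition \eqref{eq:thick} says that a cell is at least two mean free paths wide. As $\eps\to0$, $c\dt_*\to\frac34(1+\eta)\sigma_0\dx^2$. For comparison, the condition in \cite{LJZX} for the corresponding linear transport scheme is $c\dt\le\frac13\eps\dx+\frac1{12}\sigma_0\dx^2$. That range is covered by part (a) for every $\eps$. Indeed, it gives $R\ge1-2\lambda+6\lambda^2$, hence $p\le\sqrt2\lambda\le R/2$ and $\varrho^2\le\lambda^2\le R/2$. These bounds imply \eqref{eq:cfl2}, and also \eqref{eq:extra} with $\zeta=0$.
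\end{remark}

\section{Step sizes for the rectangular pulse test case}\label{sec:num}
We evaluate the conditions for the test case of \cite{PFK}. It has linear emission, $a=c=c_\nu=1$, $\sigma_0=0.5$ and $N=100$, so that $\eta=\frac12$. The entries below are values of the formulas, not results of simulations. For $\dt_*$ the Gauss sum has been replaced by the integral.
\begin{center}
\begin{tabular}{lcc}
\hline
& $\eps=1$, $\dx=20/501$ & $\eps=10^{-5}$, $\dx=20/201$\\
\hline
Condition \eqref{eq:pfk} of \cite{PFK} & $0.0052$ & $0.00032$\\
Linear transport condition of \cite{LiuM,LJZX} & $0.0269$ & $0.00165$\\
Fixed-rank scheme, Theorem~\ref{thm:fr} & $0.0252$ & $0.0111$\\
Closed-form bound in \eqref{eq:explicit} & $0.0318$ & $0.0074$\\
Exact threshold $\dt_*$ & $0.0356$ & $0.0111$\\
\hline
\end{tabular}
\end{center}

\section{Conclusion}
We have found the exact step size restriction for the modal macro-micro scheme and for its rank-adaptive low-rank version, for all Knudsen numbers and all increasing emission laws. Two cases are not settled. For the unmodified fixed-rank integrator, our sufficient conditions reach $\dt_*$ only as $\eps\to0$. In two dimensions, we do not know whether \eqref{eq:extra} can be dropped for optically thin cells. The parallel integrator and the reflection-transmission boundary conditions of \cite{PK} are not covered by our analysis.

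\appendix
\section{Proof of Theorem~\ref{thm:stab}}\label{app:stab}
We use the notation of Section~\ref{sec:2d}. The slab is the case with the single index $j=1$ and $\Omega_1=\mu$. There \eqref{eq:cfl2} is \eqref{eq:cfl}, and \eqref{eq:extra} is not needed. With $\Psi(T)=cc_\nu\int_0^TB(z)\,\mathrm dz\ge0$, define
\begin{gather*}
H_0=\norm\phi^2+\norm{\Psi(T)^{1/2}}^2,\qquad H=H_0+\norm{\sqrt s\,(\phi-B(T))}^2,\\
Q(v)=(1+s_0)\norm v^2-\frac1{2C}\norm{G^*v}^2 .
\end{gather*}
Substituting the definitions of $v$ and $s$ gives
\begin{equation}\label{eq:EQ}
c^2e^n=H_0^n+\norm{v^n}^2,\qquad c^2E^n=H^n+Q(v^n).
\end{equation}

\begin{lemma}[Exchange with the material]\label{lem:cell}
Let $s\ge s_0$ and $y\in\R$. Write $\delta=\phi-B(T)$ and $\delta^+=\phi^+-B(T^+)$, and suppose that
\[
\phi^+-\phi+s\delta^+=y,\qquad \tfrac12cc_\nu(T^+-T)=s\delta^+ .
\]
Then, with $[\,\cdot\,]$ denoting the new value minus the old value,
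\[
[\phi^2+\Psi(T)]\le2\phi y+y^2,\qquad [\phi^2+\Psi(T)+s\delta^2]\le2\phi y+\frac{y^2}{C}.
\]
\end{lemma}
\begin{proof}
Put $\beta=B(T^+)-B(T)$. Since $0\le B'\le\Lambda$, for either order of $T$ and $T^+$ we have
\[
\int_T^{T^+}\big(B(T^+)-B(z)\big)\,\mathrm dz\ \ge\ \frac1\Lambda\int_T^{T^+}\big(B(T^+)-B(z)\big)B'(z)\,\mathrm dz=\frac{\beta^2}{2\Lambda}.
\]
Hence $[\Psi(T)]\le2sB(T^+)\delta^+-\eta\beta^2$. Squaring $\phi+y=\phi^++s\delta^+$ gives
\[
[\phi^2]=2\phi y+y^2-2s\phi^+\delta^+-s^2(\delta^+)^2 .
\]
The sum of these two relations is
\[
[\phi^2+\Psi(T)]\le2\phi y+y^2-(2s+s^2)(\delta^+)^2-\eta\beta^2,
\]
which proves the first claim. Adding $[s\delta^2]$ gives
\[
[\phi^2+\Psi(T)+s\delta^2]\le2\phi y+y^2-Z,\qquad Z=s(1+s)(\delta^+)^2+s\delta^2+\eta\beta^2\ge0 .
\]
If $\eta=0$, then $C=1$ and we are done. Otherwise we apply the Cauchy--Schwarz inequality to the identity $y=(1+s)\delta^+-\delta+\beta$. This gives
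\[
y^2\le\Big(\frac{1+s}{s}+\frac1s+\frac1\eta\Big)Z\le\Big(1+\frac2{s_0}+\frac1\eta\Big)Z=\frac{C}{C-1}\,Z .
\]
Therefore $y^2-Z\le y^2/C$.
\end{proof}

\begin{lemma}[Transport]\label{lem:transport}
Assume \eqref{eq:cfl2}, and in two dimensions also \eqref{eq:extra}. Then all grid functions $v,v'$ with $\av v=\av{v'}=0$ satisfy
\[
Q(v)\ge\tfrac15\norm v^2,\qquad 2(Wv,v')\le Q(v)+Q(v').
\]
\end{lemma}
\begin{proof}
All operators in the statement commute with lattice translations. By Parseval's identity, it suffices to consider $v=\psi e^{\mathrm i\theta\cdot x}$ and $v'=\psi'e^{\mathrm i\theta\cdot x}$. Here $\psi$ and $\psi'$ are complex nodal functions with zero mean. Put
\[
\alpha_j=\cos\frac{\theta_j}2,\qquad\kappa_j=\sin\frac{\theta_j}2,\qquad q=\sum_j\lambda_j\kappa_j\Omega_j .
\]
Then $G^*v=-2\mathrm i\av{q\psi}e^{\mathrm i\theta\cdot x}$. By the symmetry of the quadrature, the mixed term in $q^2$ has zero mean against any function of $p$. Therefore
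\begin{equation}\label{eq:q}
\av{\frac{q^2}{R-p}}\le\av{\frac{\varrho^2}{R-p}}\le C,\qquad \av{q^2}\le\av{\varrho^2}\le CR .
\end{equation}

\emph{Step 1: the lower bound.} Let $t^2=\av{\varrho^2}$. Then $|\av{q\psi}|^2\le t^2\av{|\psi|^2}$, so
\[
Q(v)\ge(1+s_0-2t^2/C)\norm v^2 .
\]
We have $\varrho\le p$, and the function $z\mapsto z/(R-\sqrt z)$ is convex on $[0,R^2)$. Jensen's inequality and \eqref{eq:cfl2} thus give $t^2/(R-t)\le C$, that is, $t^2/C\le R-t$. It follows that
\[
1+s_0-2t^2/C\ge\max\{2t-1,\ 1-2t^2\}\ge\tfrac15 ,
\]
where the last step is seen by distinguishing $t\ge\frac35$ and $t\le\frac35$.

\emph{Step 2: an identity.} Put
\[
d=\psi'-\psi,\qquad m=\psi'+\psi,\qquad z_j=\alpha_jd+\mathrm i\varsigma_j\kappa_jm .
\]
Whenever $p_j\neq0$, we have $|z_j|=|\psi'-e^{-\mathrm i\varsigma_j\theta_j}\psi|$. Since $\av{\psi'}=0$, the projection $\Pi$ can be dropped from $(Wv,v')$. Applying $2\operatorname{Re}(u\bar u')=|u|^2+|u'|^2-|u'-u|^2$ to each term of \eqref{eq:WG} shows that the contribution of the mode to $2(Wv,v')$ is
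\[
\Big\langle|\psi|^2+|\psi'|^2-(1-p)|d|^2-\sum_jp_j|z_j|^2\Big\rangle .
\]
By the parallelogram law, its contribution to $Q(v)+Q(v')-2(Wv,v')$ is therefore
\begin{equation}\label{eq:ident}
\Big\langle(R-p)|d|^2+\sum_jp_j|z_j|^2+\frac{s_0}2|m|^2\Big\rangle-\frac1C\Big(|\av{qd}|^2+|\av{qm}|^2\Big).
\end{equation}
We must show that this is nonnegative. Split $d=d_o+d_e$ into its odd and even parts under $\Omega\mapsto-\Omega$. Since $p$ is even,
\[
\av{(R-p)|d|^2}=\av{(R-p)|d_o|^2}+\av{(R-p)|d_e|^2}.
\]

\emph{Step 3: the term $\av{qd}$.} The function $q$ is odd, so $\av{qd}=\av{qd_o}$. By the Cauchy--Schwarz inequality and \eqref{eq:q},
\begin{equation}\label{eq:odd}
\frac1C|\av{qd}|^2\le\av{(R-p)|d_o|^2}.
\end{equation}

\emph{Step 4: the term $\av{qm}$.} We claim that for every $\alpha$ with $|\alpha_j|\le1$ there is a $\zeta\in\R$ with
\begin{equation}\label{eq:zeta}
\av p+\av{\frac{(\zeta-\sum_j\alpha_jp_j)^2}{R-p}}\le CR .
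\end{equation}
The left side is an even convex function of $(\alpha,\zeta)$. So it suffices to check the vertices of the cube, up to sign. If all $\alpha_j=1$, take $\zeta=R$. The left side is then $\av p+\av{R-p}=R\le CR$. This settles the slab. In two dimensions the remaining vertex is $(1,-1)$, which is condition \eqref{eq:extra}.

We have $p_j\varsigma_j=\lambda_j\Omega_j$, each $p_j$ is even, and $\av{d_e}=\av d=0$. The definition of $z_j$ therefore gives
\[
\mathrm i\av{qm}=\sum_j\av{p_jz_j}+\Big\langle\Big(\zeta-\sum_j\alpha_jp_j\Big)d_e\Big\rangle .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:zeta},
\[
|\av{qm}|^2\le CR\,\Big\langle\sum_jp_j|z_j|^2+(R-p)|d_e|^2\Big\rangle .
\]
By \eqref{eq:q} we also have $|\av{qm}|^2\le CR\av{|m|^2}$. Add $s_0/2$ times this second bound to the first, and divide by $CR$. Since $1+s_0/2=R$, we obtain
\begin{equation}\label{eq:even}
\frac1C|\av{qm}|^2\le\Big\langle\sum_jp_j|z_j|^2+(R-p)|d_e|^2+\frac{s_0}2|m|^2\Big\rangle .
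\end{equation}
The sum of \eqref{eq:odd} and \eqref{eq:even} shows that \eqref{eq:ident} is nonnegative.
\end{proof}

\begin{lemma}[One step]\label{lem:step}
Let $\hat v$ and $\tilde v$ satisfy \eqref{eq:orth}. Let $\phi^{n+1}$ and $T^{n+1}$ be given by \eqref{eq:scphi} and \eqref{eq:scT}, with $G^*v^{n+1}=G^*\hat v$. Then, for every $\dt>0$,
\begin{align}
H_0^{n+1}-H_0^n&\le2(W\tilde v,\hat v)-2(1+s_0)\norm{\hat v}^2+\norm{G^*\hat v}^2,\label{eq:step0}\\
H^{n+1}-H^n&\le2(W\tilde v,\hat v)-2Q(\hat v).\label{eq:step}
\end{align}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:cell} in each cell with $y=G^*\hat v$, and sum over the cells. The terms $y^2$ contribute at most $\norm{G^*\hat v}^2$. By \eqref{eq:orth} and $s\ge s_0$, the terms $\phi y$ contribute
\[
(\phi^n,G^*\hat v)=(G\phi^n,\hat v)\le(W\tilde v,\hat v)-(1+s_0)\norm{\hat v}^2 .
\]
The two inequalities of Lemma~\ref{lem:cell} now give \eqref{eq:step0} and \eqref{eq:step}.
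\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab} and of Theorem~\ref{thm:2d}(a)]
Suppose that \eqref{eq:orth} holds with $\tilde v=v^n$, that $G^*v^{n+1}=G^*\hat v$, and that $\norm{v^{n+1}}\le\norm{\hat v}$. For the full scheme this is the case with $\hat v=v^{n+1}$. The last two properties imply $Q(v^{n+1})\le Q(\hat v)$. By \eqref{eq:step} and Lemma~\ref{lem:transport},
\[
H^{n+1}-H^n\le Q(v^n)-Q(\hat v)\le Q(v^n)-Q(v^{n+1}).
\]
In view of \eqref{eq:EQ}, this is $E^{n+1}\le E^n$. The bound $e^n\le5E^n$ follows from $0\le H_0\le H$ and $\norm v^2\le5Q(v)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}
\emph{Stability for $\dt\le\dt_*$.} Fix $T_*$. Replace $T$ by $T-T_*$, $\phi$ by $\phi-B(T_*)$, and $B$ by $B(T_*+\cdot)-B(T_*)$. This changes neither the scheme nor $\Lambda$, and it moves the equilibrium to the origin. The function $E$ is continuous and vanishes at the origin. The function $e$ is continuous, positive away from the origin, and tends to infinity at infinity. The bound $e^n\le5E^0$ therefore gives stability.

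\medskip\noindent\emph{Instability for $\dt>\dt_*$.} The argument covers both dimensions, and so also proves Theorem~\ref{thm:2d}(b). Here $s=s_0$. Put
\[
\ell=\sum_j\lambda_j\Omega_j,\qquad \omega(x)=\pi\sum_jx_j .
\]
Then $\cos\omega=\pm1$ at the points that carry $\phi$, and $\sin\omega=\pm1$ at the points that carry $v$. For every odd nodal function $\psi$,
\begin{equation}\label{eq:mode}
\begin{gathered}
W(\psi\sin\omega)=(1-2p)\psi\sin\omega,\qquad G(\cos\omega)=-2\ell\sin\omega,\\
G^*(\psi\sin\omega)=-2\av{\ell\psi}\cos\omega .
\end{gathered}
\end{equation}
Consider the states in which $\phi$ and $T$ are affine functions of $\cos\omega$, and $v=\psi\sin\omega$ with $\psi$ odd. By \eqref{eq:mode} they form a linear space that is invariant under the nonlinear scheme. One time step is a $C^1$ map of this space.

Linearize this map at an equilibrium with $B'(T_*)>0$, and put $\eta_*=cc_\nu/(2B'(T_*))$. We look for an eigenvector with eigenvalue $-\rho$, $\rho>1$, in which the perturbations of $\phi$, $B(T)$ and $v$ are $\cos\omega$, $b\cos\omega$ and $\psi\sin\omega$. Equations \eqref{eq:scT} and \eqref{eq:scv} give
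\[
b=\frac{s\rho}{\eta_*(1+\rho)+s\rho},\qquad\psi=-\frac{2\ell}{(1+s)\rho+1-2p}.
\]
Equation \eqref{eq:scphi} becomes $-(1+\rho)(1+\eta_*b)=2\rho\av{\ell\psi}$. By the symmetry of the quadrature, this is the equation $F(\rho)=0$, where
\[
F(\rho)=\frac{4\rho}{1+\rho}\av{\frac{\varrho^2}{(1+s)\rho+1-2p}}-1-\frac{\eta_*s\rho}{\eta_*(1+\rho)+s\rho}.
\]
Clearly $F(\rho)<0$ for large $\rho$. Since $\dt>\dt_*$, one of the two inequalities in \eqref{eq:cfl2} fails.

If $\max p\ge R$, put $\rho_0=(2\max p-1)/(1+s)\ge1$. Then $F$ is continuous on $(\rho_0,\infty)$ and tends to $+\infty$ as $\rho\downarrow\rho_0$.

If $\max p<R$, then $F$ is continuous on $[1,\infty)$ and
\[
F(1)=\av{\frac{\varrho^2}{R-p}}-\Big(1+\frac{\eta_*s}{2\eta_*+s}\Big).
\]
The first term is strictly larger than $C$. Hence $F(1)>0$ whenever $\eta_*$ is close enough to $\eta$. Such a $T_*$ exists by the definition of $\Lambda$. For linear emission every $T_*$ will do, and for the Stefan--Boltzmann law every sufficiently large $T_*$.

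In both cases $F$ has a root $\rho>1$ at which all denominators are positive. For linear emission, the eigenvector generates a solution of the scheme that grows like $\rho^n$. In general we use the classical theorem of Lyapunov: a fixed point of a $C^1$ map in finite dimensions is unstable if the derivative has an eigenvalue outside the closed unit disc. It shows that the equilibrium is unstable, already within the invariant space above. \qed

\end{document}
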